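\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\QED}{\hfill\rule{1.2ex}{1.2ex}\par\medskip}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}
\noindent Systems Theory/Th\'eorie des syst\`emes
\bigskip\bigskip

\centerline{\large\bf Finite-dimensional estimation algebras of degenerate diffusions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract } \parbox[t]{13.5cm}{\small We prove Mitter's conjecture for hypoelliptic signals whose coefficients have bounded derivatives: if the estimation algebra is finite-dimensional, the observation is affine in coordinates which follow a linear system, up to a drift in the noise directions. The noise may be degenerate and may depend on the state. When the algebra detects all the noise directions, we solve Brockett's classification problem. This covers every such signal driven by one Brownian motion, in any dimension.}
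\medskip

\centerline{\bf Alg\`ebres d'estimation de dimension finie des diffusions d\'eg\'en\'er\'ees}
\smallskip

\noindent{\bf R\'esum\'e } \parbox[t]{13.5cm}{\small Nous d\'emontrons la conjecture de Mitter pour les signaux hypoelliptiques dont les coefficients ont des d\'eriv\'ees born\'ees. Nous r\'esolvons le probl\`eme de classification de Brockett lorsque l'alg\`ebre d\'etecte toutes les directions du bruit, en particulier lorsque le bruit est scalaire.}
\bigskip

{\it 2020 Mathematics Subject Classification.} Primary 93E11; Secondary 17B66, 35H10, 60G35
\bigskip\bigskip

We study the filtering problem
\begin{equation}\label{sys}
dX_t=b(X_t)\,dt+\sum_{i=1}^d V_i(X_t)\,dB^i_t,\qquad d\eta_t=h(X_t)\,dt+dB'_t,
\end{equation}
with signal $X_t\in\R^n$, observation $\eta_t\in\R^m$, and independent Brownian motions $B$, $B'$.

\head{Definition 1} {\em Let $A=\frac12\sum_{i=1}^d V_i^2+V_0$ be the generator of $X$, and let $L=A-\frac12|h|^2$. The estimation algebra $E$ is the real Lie algebra of differential operators generated by $L$ and $h_1,\dots,h_m$.}
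\medskip

The usual definition takes the adjoint $L^*$, which governs the Zakai equation. The map $T\mapsto -T^*$ is an isomorphism between the two algebras and preserves their spaces of functions.

\bigskip
{\it Notations and hypotheses}

Put $\delta=\ad L$, and let $I$ be the ideal of $E$ generated by the $h_j$. It is the smallest subspace which contains the $h_j$ and is stable under $\delta$ and the $\ad h_j$. We have $E=\R L+I$ and $[E,E]\subset I$. Let $F$ be the space of functions (operators of order $0$) in $E$. Put
$$\Gamma(\varphi,\psi)=[[L,\varphi],\psi]=\sum_{i=1}^d (V_i\varphi)(V_i\psi).$$
Then $\Gamma(F,F)\subset F\cap I$ and $\delta\varphi=\Gamma(\varphi,\cdot)+A\varphi$. Let $\PP$ be the space of smooth complex functions on $\R^n$ all of whose derivatives, of order $\geq 0$, have polynomial growth. We assume throughout:
\begin{itemize}
\item[(G)] $b,V_1,\dots,V_d$ are smooth, their derivatives of each order $\geq1$ are bounded, and $h_j\in\PP$.
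\item[(H)] (H\"ormander's condition.) The smallest Lie algebra of vector fields which contains $V_1,\dots,V_d$ and is stable under $\ad V_0$ spans $\R^n$ at every point.
\end{itemize}

Estimation algebras were introduced by Brockett and Clark \cite{BC} and by Mitter \cite{M} in order to construct finite-dimensional filters. Brockett \cite{Br} asked for a classification of the finite-dimensional ones, and Mitter conjectured that all their functions are affine. For the identity diffusion matrix, Ocone \cite{O} showed that these functions have degree at most two. Yau and his collaborators settled both questions in maximal rank, that is, when $F$ contains $n$ independent affine functions \cite{YH}, and for $n=2$ \cite{WY}. For recent work on other ranks see \cite{YJY,NY}, and for elliptic signals on manifolds see \cite{CL,KSY}. For degenerate noise, special classes were computed by Hazewinkel and Marcus \cite{HM}, but I know of no general structure theorem. This case contains the usual kinetic models, in which the noise acts on velocities and the sensor reads positions.

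The first result of this note is the following.

\head{Theorem 1} {\em Suppose that $\dim E<\infty$. Then $\Gamma(\varphi,\psi)$ is constant for all $\varphi,\psi\in F$. Let $\rho$ be the rank of this bilinear form. There is a basis $y_1,\dots,y_p$ of $F$ modulo constants such that $y:\R^n\to\R^p$ is a submersion and
\begin{equation}\label{normal}
dy_i(X_t)=\beta_i(X_t)\,dt+d\widetilde B^i_t\quad(i\leq\rho),\qquad
dy_i(X_t)=\ell_i(y(X_t))\,dt\quad(i>\rho).
\end{equation}
Here $\widetilde B$ is a standard Brownian motion, the $\ell_i$ are affine, and the linear system $\dot y_i=w_i$ $(i\le\rho)$, $\dot y_i=\ell_i(y)$ $(i>\rho)$ is controllable. Every function of $E$, in particular every $h_j$, is affine in $y$.}
\medskip

A smooth function on $\R^n$ whose gradient has constant length is affine. So for the identity diffusion matrix, the constancy of $\Gamma$ on $F$ is exactly Mitter's assertion.

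We call $\rho$ the {\em noise rank} of $E$. At every point $x$ we have $\rho\leq\rank(V_1(x),\dots,V_d(x))$. We say that the noise rank is {\em full} if equality holds everywhere. For the identity diffusion matrix this means maximal rank. For degenerate noise it does not require $p=n$.

\head{Definition 2} {\em The system {\rm(\ref{sys})} is of Bene\v s type if there are a local diffeomorphism $z:\R^n\to\R^n$, an integer $r\le n$, an affine map $q:\R^n\to\R^n$ and a smooth function $\Psi$ on the state space such that, with $\partial_i=\partial/\partial z_i$:
\begin{enumerate}
\item $A=\frac12\sum_{i\leq r}\partial_i^2+\sum_{i\leq r}(\partial_i\Psi)\partial_i+q(z)\cdot\partial$, and $h$ is affine in $z$;
\item $\frac12\sum_{i\leq r}\big(\partial_i^2\Psi+(\partial_i\Psi)^2\big)+q(z)\cdot\partial\Psi$ is a polynomial of degree at most two in $z$.
\end{enumerate}}

These are the linear systems and their generalizations in the manner of Bene\v s \cite{Be} and Daum \cite{D}. A degenerate example is $dx_1=x_2\,dt$, $dx_2=\tanh x_2\,dt+dB$, $h=x_1$.

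\head{Theorem 2} {\em (i) Suppose that $E$ is finite-dimensional and has full noise rank. Then $I$ consists of operators of order at most one, $[I,I]\subset\R$, $\dim E\leq 2n+2$, and the system is of Bene\v s type.

(ii) Suppose that $d=1$ and that $h$ is not constant. Then, for any $n$ and $m$, $E$ is finite-dimensional if and only if the system is of Bene\v s type.}
\medskip

Theorem 1 has no rank assumption, but we do not classify the systems whose noise rank is not full. Some hypothesis like (G) is needed: see the remark in Section 3.

The proof replaces the derivative of the observation by a complex control. The potential $-\frac12|h|^2$ keeps the resulting evolution bounded, while complex controls reach all the one-parameter subgroups generated by $I$. This restricts the action of $I$ on $F$ and gives Theorem 1. Theorem 2 then follows by passing to principal symbols. From now on $\dim E<\infty$, except in the converse part of Theorem 2(ii).

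\sect{1. The Feynman--Kac operators $U(u)$}

Let $X^x_t$ be the signal started at $x$. We use the following standard consequences of (G); see \cite[Ch.~4]{K}. Almost surely, $x\mapsto X_t^x$ is a smooth diffeomorphism of $\R^n$. For every multi-index $\alpha$, every $s\geq2$ and every $t_0$, the moment ${\bf E}\sup_{t\leq t_0}|\partial_x^\alpha X^x_t|^s$ has polynomial growth in $x$.

For $u\in\C^m$ and $\varphi\in\PP$ put $L_u=L+u\cdot h$ and
$$P^u_t\varphi(x)={\bf E}\Big[\varphi(X_t^x)\exp\int_0^t\big(u\cdot h-\tfrac12|h|^2\big)(X_s^x)\,ds\Big].$$
The exponential has modulus at most $e^{t|u|^2/2}$.

Say that a sequence converges in $\PP$ if each derivative converges locally uniformly and has a polynomial bound independent of the index. Differentiation under the expectation shows that $P_t^u\varphi\in\PP$, that it is sequentially continuous in $(t,u,\varphi)$, and that it is holomorphic in $u$. It\^o's formula and the Markov property give, on $\PP$,
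\begin{equation}\label{duh}
\partial_tP^u_t=P^u_tL_u=L_uP^u_t,\qquad
\partial_{u_j}P^u_t=\int_0^tP^u_s\,h_j\,P^u_{t-s}\,ds .
\end{equation}
The elements of $E$ also act continuously on $\PP$. Products of all these operators can therefore be differentiated by the Leibniz rule.

Let $I_\C$ be the complexification of $I$. Form the Lie algebra $\mathfrak g=\C D\ltimes I_\C$, where $D$ is a new element with $[D,T]=\delta T$. Let $G=\C\ltimes N$ be the corresponding simply connected complex Lie group, $N$ having Lie algebra $I_\C$.

A {\em control} $u$ is a finite sequence of durations $\tau_1,\dots,\tau_l>0$ and values $u^1,\dots,u^l\in\C^m$. We put
$$U(u)=P^{u^1}_{\tau_1}\cdots P^{u^l}_{\tau_l},\qquad
g(u)=\exp\tau_1(D+u^1\cdot h)\cdots\exp\tau_l(D+u^l\cdot h)\in G .$$
Both maps turn concatenation into product, and both depend only on the step function defined by $u$. In a {\em family} of controls the durations are fixed and only the values vary.

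For each $x$, the functional $\varphi\mapsto U(u)\varphi(x)$ is a finite complex measure $U(u)(x,\cdot)$. If $u$ is real, this measure is positive and equivalent to the law of $X^x_{\tau_1+\dots+\tau_l}$.

The next result is the part of the Wei--Norman method \cite{WN} that we need. Compare the rigorous treatment of the cubic sensor in \cite{HMS}.

\head{Proposition 3} {\em For $T\in I_\C$ we have $U(u)\,T=(\Ad(g(u))T)\,U(u)$ on $\PP$. In a holomorphic family of controls,
$$U'=U\cdot(g^{-1}g')=(g'g^{-1})\cdot U,$$
where the logarithmic derivatives $g^{-1}g'$ and $g'g^{-1}$ belong to $I_\C$.}

\head{Proof} By (\ref{duh}), $P_s^u\,(e^{-s\ad L_u}T)\,P^u_{t-s}\varphi$ does not depend on $s\in[0,t]$. This gives the first assertion for one step, and hence for every control. The second formula in (\ref{duh}) now reads
$$\partial_{u_j}P^u_t=P^u_t\int_0^te^{-s\ad L_u}h_j\,ds .$$
The integral is the left logarithmic derivative of $\exp t(D+u\cdot h)$ with respect to $u_j$. The Leibniz rule and the first assertion finish the proof. \QED

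\sect{2. The complex group $G$}

We show that one-parameter subgroups of $N$ lift to holomorphic families of controls. The first step of the proof is the accessibility argument of Sussmann and Jurdjevic \cite{SJ}. The second is the enlargement method of Jurdjevic and Kupka \cite{JK}, applied to entire maps with values in $G$.

\head{Proposition 4} {\em There are a real control $u_*$ and an odd integer $k\ge1$ with the following property. For every $W\in I_\C$ and every $R>0$ there is a holomorphic family of controls $u(a)$, $|a|<R$, such that $u(0)=u_*$ as a step function and
$$g(u(a))=g(u_*)\exp(a^kW).$$}

\head{Proof} {\it A regular control.} For a real control $w$, let $S(w)\subset I$ be the space of all $g'g^{-1}$ obtained from real variations of the values of $w$. For a concatenation we have
$$S(ww')=S(w)+\Ad(g(w))S(w').$$
Let $S_\infty$ be the sum of all the $S(w')$, and choose $w$ with $\dim S(w)$ maximal. Then $\Ad(g(w))S_\infty\subset S(w)$, so $S(w)=S_\infty$. The same formula shows that $S_\infty$ is stable under every $\Ad(g(w'))$, hence under $\delta$ and the $\ad h_j$. It contains $\tau^{-1}\int_0^\tau e^{s\delta}h_j\,ds$ for all $\tau>0$, hence $h_j$. Thus $S(w)=I$.

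By the holomorphic implicit function theorem, there is a family $w(c)$, holomorphic in $c$ near $1\in N$, such that
$$w(1)=w,\qquad g(w(c))=g(w)\,c .$$
Let $u_*$ be $w$ followed by the zero control of duration $1$.

\smallskip
{\it Approximation.} Give the group of entire maps $\C\to G$ the topology of locally uniform convergence. Let $\mathcal A$ be the closure of the set of maps $a\mapsto g(u(a))$, where $u(a)$ is an entire family whose values vanish at $a=0$. It is a semigroup. Let $\mathcal C$ be the set of entire maps $Z:\C\to\mathfrak g$ such that $\exp(\tau Z)\in\mathcal A$ for all $\tau>0$. By the Lie product formula, $\mathcal C$ is a closed convex cone. It contains $D$. For $f$ entire and $\varepsilon>0$ it contains $\varepsilon D+af(a)h_j$, and therefore also $af(a)h_j$.

Consider the increasing sequence of complex subspaces
$$\mathcal W_k=\{W\in I_\C:\ a^kf(a)W\in\mathcal C\ \hbox{for every entire } f\}.$$
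We have $h_j\in\mathcal W_1$. Let $W\in\mathcal W_k$, $Z\in\mathcal C$, and $Y(a)=a^kf(a)W$. For every $\zeta\in\C$ both $\exp(\pm\zeta Y)$ belong to $\mathcal A$, so $e^{\zeta\ad Y}Z\in\mathcal C$. Hence, for $s>0$, the cone $\mathcal C$ contains
$$\frac1{\pi s}\int_0^{2\pi}\exp\big(se^{i\theta}\ad Y\big)Z\,(1+\cos\theta)\,d\theta=\frac2s\,Z+[Y,Z].$$
Letting $s\to\infty$ we get $[Y,Z]\in\mathcal C$. The choice $Z=D$ gives $\delta W\in\mathcal W_k$, and the choice $Z=ah_j$ gives $[h_j,W]\in\mathcal W_{k+1}$. So the union of the $\mathcal W_k$ is $I_\C$, and $\mathcal W_k=I_\C$ for some odd $k$.

\smallskip
{\it Correction.} Given $W$, choose entire families $u_l(a)$, vanishing at $0$, with $g(u_l(a))\to\exp(a^kW)$ locally uniformly. Projection to $G/N=\C$ shows that their total durations $t_l$ tend to $0$. The map
$$c_l(a)=\exp(D)\exp(a^kW)\,g(u_l(a))^{-1}\exp((t_l-1)D)$$
takes values in $N$, equals $1$ at $a=0$, and tends to $1$ uniformly for $|a|\leq R$. For large $l$, let $u(a)$ be the concatenation of $w(c_l(a))$, the zero control of duration $1-t_l$, and $u_l(a)$. This family has the required properties. \QED

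\sect{3. The functions of $E$}

The analytic input to both theorems is the following lemma. The operator $W$ in it may have any order.

\head{Lemma 5} {\em Let $W\in I$.

(i) If $\varphi\in F$ and $[W,\varphi]=\lambda\varphi$ with $\lambda\in\R\setminus\{0\}$, then $\varphi=0$.

(ii) Let $S\subset F\cap I$ be a subspace with $[W,S]\subset S$. If $\varphi\in S$ is nonnegative, then so is $e^{s\ad W}\varphi$ for every $s\in\R$.}

\head{Proof} In (i) we have $\varphi\in I$, and we put $S=\R\varphi$. In both cases write $\varphi_s=e^{s\ad W}\varphi\in S_\C$ for $s\in\C$. Let $U_*=U(u_*)$, fix $x\in\R^n$, and put
$$\mu=U_*(x,\cdot),\qquad \nu=(U_*1)\,\mu .$$
The function $U_*1$ is bounded and strictly positive. So $\nu$ is a finite positive measure equivalent to the law of $X^x_{t_*}$, where $t_*$ is the duration of $u_*$.

\smallskip
{\it Exponential moments.} Let $\psi\in F\cap I$. Apply Proposition 4 to $\psi$, and put $\mu_a=U(u(a))(x,\cdot)$. By Proposition 3, $\int\chi\,e^{-a^k\psi}\,d\mu_a$ does not depend on $a$ when $\chi\in C_c^\infty(\R^n)$. So $e^{a^k\psi}\mu$ equals the finite measure $\mu_a$. Taking $a=1$, we obtain
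\begin{equation}\label{mom}
\int e^{\psi}\,d\nu<\infty\qquad\hbox{for every }\psi\in F\cap I .
\end{equation}

{\it Conjugation.} We claim that for every $s\in\C$ there is a finite complex measure $\nu_s$ such that
\begin{equation}\label{conj}
\int e^{i\tau\varphi_s}\,d\nu=\int e^{i\tau\varphi}\,d\nu_s\qquad(\tau\in\R).
\end{equation}
Take $R>|s|^{1/k}$, and apply Proposition 4 to $W$ and to $-\Ad(g(u_*))^{-1}W$. By Proposition 3 we get holomorphic families of operators $U_a$, $\widetilde U_a$, of the form $U(u)$, with
$$U_0=\widetilde U_0=U_*,\qquad U_a'=ka^{k-1}U_aW,\qquad \widetilde U_a'=-ka^{k-1}W\widetilde U_a .$$
If $\psi\in S$ and $\tau\in\R$, then $e^{i\tau\psi}\in\PP$. Since $[W,\psi]$ is a function, it commutes with $\psi$, and so
$$[W,e^{i\tau\psi}]=i\tau[W,\psi]\,e^{i\tau\psi}.$$
For real $a$ and $a_0$, the function $M_a=\exp(i\tau\varphi_{a_0^k-a^k})$ therefore satisfies $M_a'=-ka^{k-1}[W,M_a]$. It follows that $U_aM_a\widetilde U_a1$ does not depend on $a$. Comparing $a=0$ with $a=a_0$ gives
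$$\int \exp(i\tau\varphi_{a_0^k})\,d\nu=\big(U_{a_0}\,e^{i\tau\varphi}\,\widetilde U_{a_0}1\big)(x).$$
Both sides are holomorphic in $a_0$, the left one by (\ref{mom}). So the identity holds for all complex $a_0$ with $|a_0|<R$. Choosing $a_0^k=s$ proves (\ref{conj}), with $\nu_s=(\widetilde U_{a_0}1)\,U_{a_0}(x,\cdot)$. This measure is finite because $\widetilde U_{a_0}1$ is bounded.

\smallskip
{\it Conclusion.} In case (i), choose $s$ with $e^{\lambda s}=-i$. By (\ref{conj}), $\int e^{\tau\varphi}d\nu$ is bounded for $\tau\in\R$. Hence $\varphi=0$ $\nu$-almost everywhere.

In case (ii), let $s$ be real. The left side of (\ref{conj}) is entire in $\tau$ by (\ref{mom}). Since $\varphi\geq0$, the right side is bounded and continuous for ${\rm Im}\,\tau\geq0$, and holomorphic inside. The two sides thus agree on this half-plane, and $\int e^{-t\varphi_s}d\nu$ is bounded for $t\geq0$. Hence $\varphi_s\geq0$ $\nu$-almost everywhere.

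In each case we have a closed set which, for every $x$, contains $X^x_{t_*}$ almost surely. Use a countable dense set of points $x$. Since $x\mapsto X^x_{t_*}$ is almost surely continuous and onto, the closed set is $\R^n$. \QED

If $\varphi\in F$, then $\delta\varphi$ is a function exactly when $V_1\varphi=\dots=V_d\varphi=0$, that is, when $\Gamma(\varphi,\varphi)=0$. In that case $\delta\varphi=V_0\varphi$. Put
$$F_r=\{\varphi\in F:\ \delta^j\varphi\in F\hbox{ for }0\leq j\leq r\},\qquad F_\infty=\bigcap_r F_r .$$
The space $F_\infty$ is stable under $V_0$. The vector fields which annihilate it therefore form a Lie algebra stable under $\ad V_0$, and this algebra contains $V_1,\dots,V_d$. By (H), {\em $F_\infty$ consists of constants.}

\head{Lemma 6} {\em If $\varphi,\psi\in F_r$, then $[\delta^{2r+1}\varphi,\psi]=(-1)^r\,\Gamma(\delta^r\varphi,\delta^r\psi)$.}

\head{Proof} Put $c_{i,j}=[\delta^i\varphi,\delta^j\psi]$, so that $\delta c_{i,j}=c_{i+1,j}+c_{i,j+1}$. If the $c_{i,j}$ with $i+j=l-1$ vanish, those with $i+j=l$ are equal up to alternating signs. When $l\leq2r$, one of them has $i,j\leq r$ and is a commutator of two functions. By induction, $c_{i,j}=0$ for $i+j\leq 2r$. Hence $c_{2r+1,0}=(-1)^rc_{r+1,r}$. \QED

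\head{Proof of Theorem 1} Let $C$ be the cone of nonnegative functions in $F\cap I$, and let $S$ be its linear span. By polarization, $\Gamma(F,F)\subset S$. We show that $S\subset F_\infty$.

Suppose not. There is then an $r\geq0$ with $S\subset F_r$ and $S\not\subset F_{r+1}$. Choose $\varphi\in C\setminus F_{r+1}$ and put $W=(-1)^r\delta^{2r+1}\varphi\in I$. By Lemma 6, $\Lambda=\ad W$ maps $S$ to $S$, and
$$\psi:=\Lambda\varphi=\Gamma(\delta^r\varphi,\delta^r\varphi)$$
is a nonzero element of $C$. By Lemma 5(ii), $e^{s\Lambda}C\subset C$ for all real $s$. So, for $t<0$, we have pointwise
$$\int_t^0e^{s\Lambda}\psi\,ds=\varphi-e^{t\Lambda}\varphi\leq\varphi ,$$
and the integrand is nonnegative. For each $x$, the exponential polynomial $s\mapsto(e^{s\Lambda}\psi)(x)$ is thus integrable on $(-\infty,0)$. All its exponents must have positive real part. Hence $\psi$ lies in the spectral subspace $S_+$ of $\Lambda$ for the eigenvalues with positive real part.

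The cone $C\cap S_+$ is nonzero, closed and convex, contains no line, and is stable under $e^{s\Lambda}$. By Brouwer's theorem applied to a compact base of this cone, it contains a unit eigenvector of $e^{\Lambda/l}$ for each integer $l\geq1$. Since $l(e^{\Lambda/l}-1)\to\Lambda$, any limit point of these vectors is an eigenvector of $\Lambda$ in $S_+$. Its eigenvalue is real and positive, which contradicts Lemma 5(i). So $S\subset F_\infty$, and $\Gamma$ is constant on $F\times F$.

The kernel of the form $\Gamma$ is $F_1$. Choose $y_1,\dots,y_\rho\in F$ orthonormal for $\Gamma$, and complete them by a basis $y_{\rho+1},\dots,y_p$ of $F_1$ modulo constants. For $i>\rho$ the function $Ay_i=\delta y_i$ lies in $F$, so it is affine in $y$. It\^o's formula and L\'evy's characterization of Brownian motion give (\ref{normal}), with $\beta_i=Ay_i$.

If the linear system were not controllable, some nonzero space of linear forms in $y_{\rho+1},\dots,y_p$ would be stable under $\delta$ modulo constants. This space would lie in $F_\infty$, which is impossible.

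Finally, let $\varphi\in F$ be nonconstant, say $\varphi\in F_r\setminus F_{r+1}$. Put $\psi=V_0^r\varphi=\delta^r\varphi$. The vector field $K=\Gamma(\psi,\cdot)$ annihilates $V_0^j\varphi$ for $j<r$. Hence
$$\big((\ad V_0)^rK\big)\varphi=(-1)^r\,\Gamma(\psi,\psi)$$
is a nonzero constant. So $\varphi$ has no critical point, and $y$ is a submersion. \QED

\head{Remark} Hypothesis (G) cannot be replaced by non-explosion. Let $v''+x^4v=0$, $v(0)=1$, $v'(0)=0$, and let $J$ be the bounded interval around $0$ on which $v>0$. The diffusion $dX=(v'/v)(X)\,dt+dB$ never leaves $J$, and $J$ is diffeomorphic to $\R$. For $h=x^2$ we have $vLv^{-1}=\frac12\partial_x^2$. Thus $E\simeq\mathfrak{sl}_2(\R)$, while $\Gamma(h,h)=4x^2$.

\sect{4. The algebra of symbols $\gr E$}

In this section the noise rank is full. Let $\sigma_r(T)$ be the symbol of degree $r$ of an operator $T$ of order at most $r$, obtained by replacing $\partial/\partial x_j$ by $\xi_j$. If $T'$ has order at most $r'$, then
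$$\sigma_{r+r'-1}([T,T'])=\{\sigma_r(T),\sigma_{r'}(T')\},$$
where $\{\cdot,\cdot\}$ is the Poisson bracket of $T^*\R^n$. The symbols of the elements of $E$ span a graded Lie algebra $\gr E$, of the same dimension as $E$.

For $i\leq\rho$ let $K_i=\Gamma(y_i,\cdot)$. Its symbol $\kappa_i=\sigma_1(\delta y_i)$ belongs to $\gr E$. At each point, the vectors $(V_1y_i,\dots,V_dy_i)$, $i\le\rho$, are orthonormal in $\R^d$. They lie in the image of $\xi\mapsto(\langle V_j,\xi\rangle)_j$, and by the rank assumption they form a basis of it. Consequently
\begin{equation}\label{sos}
V_j=\sum_{i\leq\rho}(V_jy_i)\,K_i\quad(1\le j\le d),\qquad
H:=\sigma_2(L)=\tfrac12\sum_{i\leq\rho}\kappa_i^2 .
\end{equation}

\head{Lemma 7} {\em Let $f\in\gr E$, and suppose that $\theta=\{f,\cdot\}$ is nilpotent on $\gr E$. If $\theta^2H=0$, then $\theta H=0$.}

\head{Proof} The map $\theta$ is a derivation of the pointwise product, and $e^{s\theta}\kappa_i$ is a polynomial in $s$. So (\ref{sos}) gives
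$$H+s\,\theta H=\tfrac12\sum_i(e^{s\theta}\kappa_i)^2\geq0\qquad\hbox{for all }s\in\R .$$
This forces $\theta H=0$. \QED

\head{Proposition 8} {\em Every element of $E$ has order at most two, and every element of $I$ is $\ad$-nilpotent on $E$. In particular $I$ is nilpotent.}

\head{Proof} Let $r$ be the largest order in $E$, and suppose that $r\geq3$. Let $T\in E$ have order $r-1$, and put $\theta=\{\sigma_{r-1}(T),\cdot\}$. This map raises degrees, so it is nilpotent on $\gr E$. The symbol $\theta^2H$ has degree $2r-2>r$, so it is zero. By Lemma 7, $\theta H=0$, that is, $\delta T$ has order at most $r-1$. The elements of order at most $r-1$ thus form a subspace stable under $\delta$ and the $\ad h_j$. It contains $L$ and the $h_j$, so it is $E$, a contradiction.

We can now write $\gr E=\mathfrak e_{-1}\oplus\mathfrak e_0\oplus\mathfrak e_1$, where $\mathfrak e_j$ consists of symbols of degree $j+1$, and $\mathfrak e_{-1}=F$. The solvable radical $\mathfrak r$ of $\gr E$ is graded, and so is the semisimple quotient $\mathfrak s$.

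Suppose that $\mathfrak s_{-1}\neq0$. The ideal $\mathfrak s_{-1}\oplus[\mathfrak s_{-1},\mathfrak s_1]\oplus\mathfrak s_1$ of $\mathfrak s$ is semisimple. Its grading derivation is therefore inner, given by an element of $[\mathfrak s_{-1},\mathfrak s_1]$. Lift this element to a first order operator $W\in[F,E]\subset I$. Then $\ad W$ preserves $F$ and acts by $-1$ on its quotient $\mathfrak s_{-1}$. So $-1$ is an eigenvalue of $\ad W$ on $F$, contrary to Lemma 5(i). Hence $F\subset\mathfrak r$.

Every derivation maps the radical into the nilradical, and the nilradical lies in the kernel of the Killing form \cite[\S\S4--5]{Bo}. Applying this to the grading derivation, we see that $F$ lies in the kernel of the Killing form of $\gr E$. For $\varphi\in F$ and $T\in E$, the map $\ad\varphi\circ\ad T$ preserves the order filtration of $E$. On $\gr E$ it induces $\{\varphi,\{\sigma_2(T),\cdot\}\}$, so its trace is zero.

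Thus the $h_j$ lie in the kernel of the Killing form of $E$, which is a solvable ideal by Cartan's criterion. So $I$ is solvable, and then so is $E$. In a solvable Lie algebra the $\ad$-nilpotent elements form an ideal, by Lie's theorem. This ideal contains the $h_j$, because $\ad h_j$ lowers the order. Hence it contains $I$. \QED

\head{Proposition 9} {\em The elements of $I$ have order at most one, and $[I,I]\subset\R$.}

\head{Proof} Let $I^1=I$ and $I^{l+1}=[I,I^l]$. These spaces are $\delta$-stable. We first check that
\begin{equation}\label{gen}
I^{l+1}\hbox{ is the smallest $\delta$-stable subspace containing all the }[h_j,I^l].
\end{equation}
Call this subspace $J$. The set of $T\in I$ with $[T,I^l]\subset J$ is a $\delta$-stable subalgebra which contains the $h_j$. So it equals $I$, and (\ref{gen}) follows.

Call $T$ {\em bad} if $T$ has order at most one and $\delta T$ has order two. Let $T\in I^l$ be bad. By Proposition 8, Lemma 7 applies to $\sigma_1(T)$. It shows that $[T,\delta T]\in I^{l+1}$ has order two. On the other hand, the elements of $[h_j,I^l]$ have order at most one, again by Proposition 8. By (\ref{gen}), the elements of order at most one in $I^{l+1}$ cannot form a $\delta$-stable space. So $I^{l+1}$ also contains a bad element.

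Since $I$ is nilpotent, it follows that $I$ has no bad element. Its elements of order at most one then form a space which contains the $h_j$ and is stable under $\delta$ and the $\ad h_j$. This space is $I$.

Suppose next that $I^2$ contains a nonconstant function. Take $l\geq2$ maximal such that $I^l$ contains such a function $\varphi$. As $\varphi\notin F_\infty$, we may replace it by some $\delta^r\varphi$ and assume that $\Gamma(\varphi,\varphi)\neq0$. The space $[I,\varphi]$ consists of functions in $I^{l+1}$, hence of constants. By the Jacobi identity, $\varphi$ commutes with $I^2$. But $\delta\varphi\in I^2$ and $[\delta\varphi,\varphi]=\Gamma(\varphi,\varphi)\neq0$, a contradiction.

So $[h_j,I]\subset\R$ for all $j$, and (\ref{gen}) gives $I^2\subset\R$. \QED

\head{Proof of Theorem 2} (i) Let $\mathfrak v$ be the space of vector field parts of the elements of $I$. By Proposition 9 these fields commute. They include the $K_i$, because $\delta y_i\in I$. Let $\mathcal M$ be the $C^\infty$-module spanned by $\mathfrak v$. It is a Lie algebra, and it contains $V_1,\dots,V_d$ by (\ref{sos}).

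Again by (\ref{sos}), we have $A=\frac12\sum K_i^2+V_0'$ with $V_0'-V_0\in\mathcal M$. If $Z+\varphi\in I$, where $Z\in\mathfrak v$ and $\varphi$ is a function, the vector field part of $\delta(Z+\varphi)$ is
$$[V_0',Z]+\sum_i(K_i\varphi)K_i .$$
Hence $[V_0,\mathcal M]\subset\mathcal M$, and by (H) the space $\mathfrak v$ spans $\R^n$ at every point.

The zero set of a field of $\mathfrak v$ is invariant under the local flows of $\mathfrak v$, so it is open and closed. Thus $\dim\mathfrak v=n$, and a basis of $\mathfrak v$ beginning with $K_1,\dots,K_\rho$ is a commuting frame. The dual coframe is closed. It is therefore $dz_1,\dots,dz_n$ for a local diffeomorphism $z:\R^n\to\R^n$. Write $\partial_j=\partial/\partial z_j$.

Choose $T_j=\partial_j+\alpha_j\in I$. Since $[I,I]\subset\R$, every function of $I$ has constant derivatives and is affine in $z$. This applies to the $h_j$, and it gives $\dim E\leq 1+n+(n+1)$. The functions $\partial_j\alpha_l-\partial_l\alpha_j$ are constant too. So $\alpha_j=\partial_j\Psi+\lambda_j$ for a smooth function $\Psi$ and linear forms $\lambda_j$ in $z$. It follows that every element of $e^\Psi Ie^{-\Psi}$ is the sum of a constant vector field and an affine function. Write
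$$Q=e^\Psi Le^{-\Psi}=\tfrac12\sum_{i\leq\rho}\partial_i^2+\sum_{l=1}^nq_l\partial_l+q_0 .$$
The operator
$$[Q,\partial_j+\lambda_j]=\sum_{i\leq\rho}(\partial_i\lambda_j)\partial_i-\sum_l(\partial_jq_l)\partial_l+\sum_lq_l\,\partial_l\lambda_j-\partial_jq_0$$
belongs to $e^\Psi Ie^{-\Psi}$. Hence $q=(q_1,\dots,q_n)$ is affine in $z$, and then $q_0$ is a polynomial of degree at most two. Since $A=e^{-\Psi}(Q+\frac12|h|^2)e^\Psi$ and $A1=0$, the generator has the form required in Definition 2, with $r=\rho$. The expression in condition 2 equals $-q_0-\frac12|h|^2$, so that condition holds as well.

(ii) Suppose that $\dim E<\infty$. As $h$ is not constant, $F\neq F_\infty$, so $\rho\geq1$. Since $d=1$, the noise rank is full, and (i) applies.

Conversely, for a system of Bene\v s type, $e^\Psi Le^{-\Psi}$ is the sum of $\frac12\sum_{i\leq r}\partial_i^2+q\cdot\partial$ and a polynomial of degree at most two in $z$. It normalizes the Heisenberg algebra spanned by $1$, the $z_j$ and the $\partial_j$, and this algebra contains the $h_j$. So $\dim E\leq 2n+2$. \QED

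\begin{thebibliography}{99}\small
\bibitem{Be} V.~E. Bene\v s, Exact finite-dimensional filters for certain diffusions with nonlinear drift, {\it Stochastics} 5 (1981), 65--92.
\bibitem{Bo} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitre I, Hermann, Paris, 1971.
\bibitem{Br} R.~W. Brockett, Nonlinear control theory and differential geometry, {\it Proc. International Congress of Mathematicians (Warsaw, 1983)}, 1357--1368.
\bibitem{BC} R.~W. Brockett, J.~M.~C. Clark, The geometry of the conditional density equation, in {\it Analysis and Optimisation of Stochastic Systems}, Academic Press, 1980, 299--309.
\bibitem{CL} M. Cohen de Lara, Finite-dimensional filters, I and II, {\it SIAM J. Control Optim.} 35 (1997).
\bibitem{D} F.~E. Daum, Exact finite-dimensional nonlinear filters, {\it IEEE Trans. Automat. Control} 31 (1986), 616--622.
\bibitem{HM} M. Hazewinkel, S.~I. Marcus, On Lie algebras and finite dimensional filtering, {\it Stochastics} 7 (1982), 29--62.
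\bibitem{HMS} M. Hazewinkel, S.~I. Marcus, H.~J. Sussmann, Nonexistence of finite-dimensional filters for conditional statistics of the cubic sensor problem, {\it Systems Control Lett.} 3 (1983), 331--340.
\bibitem{JK} V. Jurdjevic, I. Kupka, Control systems subordinated to a group action: accessibility, {\it J. Differential Equations} 39 (1981), 186--211.
\bibitem{KSY} J. Kang, A. Salmon, S.~S.-T. Yau, Nonexistence of finite-dimensional estimation algebras on closed smooth manifolds, arXiv:2410.08689.
\bibitem{K} H. Kunita, {\it Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
\bibitem{M} S.~K. Mitter, On the analogy between mathematical problems of non-linear filtering and quantum physics, {\it Ricerche Automat.} 10 (1979), 163--216.
\bibitem{O} D. Ocone, {\it Topics in Nonlinear Filtering Theory}, Ph.D. thesis, MIT, 1980.
\bibitem{SJ} H.~J. Sussmann, V. Jurdjevic, Controllability of nonlinear systems, {\it J. Differential Equations} 12 (1972), 95--116.
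\bibitem{WN} J. Wei, E. Norman, On global representations of the solutions of linear differential equations as a product of exponentials, {\it Proc. Amer. Math. Soc.} 15 (1964), 327--334.
\bibitem{WY} X. Wu, S.~S.-T. Yau, Classification of estimation algebras with state dimension 2, {\it SIAM J. Control Optim.} 45 (2006), 1039--1073.
\bibitem{YH} S.~S.-T. Yau, G.-Q. Hu, Classification of finite-dimensional estimation algebras of maximal rank with arbitrary state-space dimension and Mitter conjecture, {\it Internat. J. Control} 78 (2005), 689--705.
\bibitem{YJY} H. Yu, X. Jiao, S.~S.-T. Yau, Complete classification of finite dimensional estimation algebras with state dimension $n$, linear rank $n-1$, and constant Wong matrix, {\it IEEE Trans. Automat. Control} 69 (2024), 295--302.
\bibitem{NY} {\it Finite-dimensional estimation algebras of nonmaximal rank: structure and realizations of non-Yau type}, preprint, arXiv:2612.24645.
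\end{thebibliography}

\end{document}
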